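\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Nb}{\bar N}
\newcommand{\hg}{\hat\gamma}

\begin{document}

\begin{center}
{\large\bf High energy logarithms at N$^3$LO and beyond in $Z$ boson pair
production in the Randall Sundrum model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
Beyond next-to-next-to-leading order, the QCD corrections to graviton mediated
$Z$ pair production have been known only near the partonic threshold. We obtain
the two highest logarithms in the opposite limit, $z=Q^2/\hat s\to0$, to all
orders in $\alpha_s$ and in all parton channels, for the invariant mass and
rapidity distributions. At N$^3$LO these are the $\ln^5z$ and $\ln^4z$ terms.
They differ from those of a pointlike scalar because jets radiate soft gravitons.
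In the gluon channel the leading logarithm at order $\alpha_s^n$ is larger by the
factor $(n+1)/2$. The off-shell graviton production vertex and its impact factor
are given in closed form.

\section{Introduction}

The warped extra dimension of Randall and Sundrum (RS) \cite{RS} explains the
hierarchy between the weak and Planck scales and predicts spin-2 resonances that
the LHC can look for. Their decay into two $Z$ bosons is one of the search modes.
These gravitons couple directly to gluons, so their production rate receives
large QCD corrections, and it is useful to know as much of the perturbation
series as possible.

Agarwal, Ravindran, Tiwari and Tripathi computed the invariant mass and rapidity
distributions of the $Z$ pair at next-to-leading order (NLO) in the RS model
\cite{ARTT} and in the large extra dimension model \cite{ARTT2}. Parton showers
were added in \cite{PS}. The coefficient functions for spin-2 production were
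obtained analytically at NLO in \cite{MRSV}. At next-to-next-to-leading order
(NNLO) they were computed near threshold in \cite{dF}, and in full for the mass
distribution in \cite{NNLO}. Threshold resummation and the soft-virtual terms at
the third order (N$^3$LO) can be found in \cite{DKS}. To our knowledge no term
beyond NNLO has been computed away from threshold.

Here we determine the two highest logarithms of $z=Q^2/\hat s$ at every order,
where $Q$ is the mass of the pair and $\hat s$ the squared partonic energy. The
closest earlier result is that of Hautmann \cite{Haut}, who found the leading
logarithms for Higgs production through a pointlike gluon coupling. It was
extended to rapidity distributions in \cite{CFM}. That calculation does not carry
over. A graviton also couples to the partons that emit the fusing gluons, and its
soft pole makes the usual impact factor diverge. The numerical $k_T$ factorization
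study of graviton production in \cite{LM} used the gluon-gluon-graviton vertex
alone and so does not contain this effect.

Our method is to differentiate the cross section twice with respect to $\ln Q^2$.
We show that the second derivative has only single logarithms, compute it to the
required accuracy, and integrate back. Differentiating with respect to the lowest
scale is an old idea in double logarithmic problems \cite{KL}. The derivation is
within perturbative QCD and uses the published factorization theorems stated below.

Section 2 fixes the model and the observable. Section 3 contains the derivation
and the results, and Section 4 our conclusions.

\section{RS Model}

The standard model fields live on the TeV brane of a slice of five-dimensional
anti-de Sitter space. The massive gravitons couple to them through
\begin{equation}
{\cal L}_{int}=-\frac1\Lambda\,T^{\mu\nu}\sum_{n\ge1}h^{(n)}_{\mu\nu},
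\qquad \Lambda=\frac{m_0}{c_0}.
\end{equation}
Here $c_0$ is the curvature in units of the reduced Planck mass. The masses are
$M_n=x_nm_0$, with $x_n$ the zeros of the Bessel function $J_1$. The exchange of
the tower gives the factor
${\cal D}(Q^2)=\sum_n(Q^2-M_n^2+iM_n\Gamma_n)^{-1}$.

We study the square of the graviton amplitude, which dominates on a resonance. The
$Z$ bosons are colourless and $T^{\mu\nu}$ is conserved. Integration over the $Z$
directions therefore gives, to all orders in QCD,
\begin{equation}\label{ZZ}
\frac{d\sigma}{dQ^2\,dY}=\frac{Q\,\Gamma_{ZZ}(Q)}{\pi}\,|{\cal D}(Q^2)|^2\,
\frac{d\sigma_G}{dY}.
\end{equation}
In this formula $Y$ is the rapidity of the pair, and $\sigma_G$ is the cross
section for producing one graviton of mass $Q$. Its $ZZ$ width
$\Gamma_{ZZ}(Q)$ \cite{HLZ} carries all the dependence on $M_Z$.

\section{Analytical results}

We use $n_f$ massless flavours, the $\overline{\rm MS}$ scheme, $\mu_F=\mu_R=Q$
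and $a=\alpha_s(Q^2)/\pi$. Series are written as $X=\sum_na^nX^{(n)}$. With
$\tau=Q^2/S$ and $z_{1,2}=\sqrt\tau\,e^{\pm Y}/x_{1,2}$, collinear factorization
reads
\begin{equation}
\frac{d\sigma_G}{dY}=\sigma_0\sum_{ij}\int dx_1dx_2\,f_i(x_1)f_j(x_2)\,
\eta_{ij}(z_1,z_2),\qquad \sigma_0=\frac{\pi}{2(N_c^2-1)\Lambda^2},
\end{equation}
with $\eta^{(0)}_{gg}=\delta(1-z_1)\delta(1-z_2)$. We take the moments
\begin{equation}
\Delta_{ij}(N_1,N_2)=\int_0^1dz_1dz_2\,z_1^{N_1-1}z_2^{N_2-1}\eta_{ij}(z_1,z_2),
\qquad \Nb=\tfrac12(N_1+N_2).
\end{equation}
For $N_1=N_2=N$ these are the moments of the coefficient $\eta_{ij}(z)$ of the mass
distribution. A pole $1/N^{k+1}$ corresponds to $L^k/k!$, where $L=\ln(1/z)$. We
count $N_{1,2}\sim\lambda$ and $a\sim\lambda^2$. The towers $a^nL^{2n-1}$ and
$a^nL^{2n-2}$ are then the terms of order $\lambda^0$ and $\lambda^1$ in $\Delta$.

Let $\partial=\partial/\partial\ln Q^2$ at fixed $S$ and $Y$. As $\sigma_0$ is
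independent of $Q$, the coefficient function of $\partial\sigma_G$ is
$\nabla\Delta$, where
\begin{equation}\label{nabla}
\nabla X=\Big(-\Nb+\frac{da}{d\ln Q^2}\frac{\partial}{\partial a}\Big)X
+\hg(N_1)^TX+X\hg(N_2)
\end{equation}
and $\hg$ is the matrix of parton anomalous dimensions. Up to ${\cal O}(\lambda^3)$
we have $da/d\ln Q^2=-\beta_0a^2$ with $\beta_0=11C_A/12-n_f/6$, and
\begin{equation}\label{gam}
\hg_{gg}=a\Big(\frac{C_A}{N}-\frac{11C_A}{12}-\frac{n_f}{6}\Big),\quad
\hg_{gq}=aC_F\Big(\frac1N-\frac34\Big),\quad
\hg_{qg}=\frac a6,\quad \hg_{qq}=0 .
\end{equation}
Higher loops do not enter at this accuracy because $\hg$ has no $a^2/N^2$ term.
We write $C_g=C_A$ and $C_q=C_F$.

The derivation uses three published results.
\begin{itemize}
\item[(i)] {\it High energy factorization} \cite{CCH,CH,CFM}. Call an observable
single-scale if momentum transfers $T\gg Q^2$ give power suppressed contributions
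to it. Its coefficient function at order $a^n$ then has poles in $N_1,N_2$ of total
order at most $n$. In the $gg$ channel the poles of order $n$ are generated by
$R(\gamma_1)R(\gamma_2)\,h[W]$, where
\begin{equation}\label{h}
h[W]=\gamma_1\gamma_2\int\frac{d^2\bk_1}{\pi\bk_1^2}\frac{d^2\bk_2}{\pi\bk_2^2}
\Big(\frac{\bk_1^2}{Q^2}\Big)^{\gamma_1}\Big(\frac{\bk_2^2}{Q^2}\Big)^{\gamma_2}
W(\bk_1,\bk_2).
\end{equation}
Here $W$ is the lowest order observable for off-shell gluons,
$\gamma_r=C_Aa/N_r+{\cal O}(a^4/N_r^4)$ and $R=1+{\cal O}(\gamma_r^3)$. If $W$
vanishes at $\bk_1=0$ and at $\bk_2=0$, each incoming quark simply supplies a
factor $C_F/C_A$.

\item[(ii)] {\it Infrared structure of graviton emission} \cite{Wein,coll}. There
are no collinear singularities. The soft singularity is given, without loop
corrections, by the current $S^{\mu\nu}=\sum_k\pm p_k^\mu p_k^\nu/(p_k\cdot q)$,
summed over outgoing $(+)$ and incoming $(-)$ partons.

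\item[(iii)] {\it The NLO coefficient functions} \cite{MRSV}. In our normalization
and for $N_1=N_2=N$ they are, up to ${\cal O}(N^0)$,
\begin{equation}\label{NLO}
\Delta^{(1)}_{gg}=C_A\Big(\frac2{N^2}-\frac{11}{6N}\Big),\qquad
\Delta^{(1)}_{qg}=C_F\Big(\frac1{N^2}-\frac3{4N}\Big),\qquad
\Delta^{(1)}_{q\bar q}=\frac{2C_F^2}{3N}.
\end{equation}
\end{itemize}
From now on we leave the constant Born term $\Delta^{(0)}_{q\bar q}=C_F/2$ out of
$\Delta$. The quark rows of $\hg$ contain at most $a^n/N^{n-1}$, so $\nabla$ and
$\nabla^2$ generate no leading pole from this term, and (i) is unaffected.

\medskip\noindent{\it Dependence on the graviton mass.}
Consider a hard process with momentum transfer $T\gg Q^2$. Since $T^{\mu\nu}$ is
conserved, the sum over the five graviton polarizations is
$T^{\mu\nu}T^*_{\mu\nu}-\frac13|T^\mu_{\ \mu}|^2$, which has no inverse power of
$Q$. Up to power corrections, $Q$ can therefore matter only where the massless
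limit is singular. By (ii) this is the soft region, where the emission probability
is
\begin{equation}
dP=\frac{1}{\Lambda^2}\,\frac{d^3q}{(2\pi)^32q^0}\,S^{\mu\nu}S_{\mu\nu},
\qquad q^2=Q^2 .
\end{equation}
Both $dP$ and $Y$ are invariant under a common rescaling of $q$ and $Q$. The
integral converges at small momenta because $q^0\ge Q$, and the hard process cuts
it off at large momenta. Hence
\begin{equation}\label{soft}
\frac{dP}{dY}=\frac{db}{dY}\,\ln\frac{T}{Q^2}+(\text{terms independent of }Q)
+(\text{power corrections}),
\end{equation}
where $b$ is the number of massless soft gravitons per unit $\ln(q^0)^2$. The
current $S^{\mu\nu}$ is additive in parallel momenta and receives nothing from a
parton of vanishing momentum. Thus $b$ is an infrared and collinear safe weight,
and summing over QCD radiation adds no further dependence on $Q$.

The right side of (\ref{soft}) is linear in $\ln Q^2$, so $\partial^2$ removes it.
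We conclude that $\partial^2\sigma_G$ is single-scale and that (i) applies to
\begin{equation}
D=\nabla^2\Delta .
\end{equation}
In particular $D^{(n)}a^n={\cal O}(\lambda^n)$. As $\nabla={\cal O}(\lambda)$, we
need $D$ through $\lambda^3$. This requires the leading pole at order $a^3$, two
poles at order $a^2$, and the NLO terms. Nothing is needed from higher orders.

\medskip\noindent{\it The off-shell vertex.}
Partons far from the graviton in rapidity act as two light-like colour sources, as
in the classical derivation of Lipatov's emission vertices \cite{Lip}. Their
internal motion is time dilated, so they radiate only through their sudden
deflection. Let them supply the momenta $k_1=u+k_{1\perp}$ and $k_2=v+k_{2\perp}$,
with $u$ and $v$ light-like along the beams. Then $q=k_1+k_2$ and
\[
w\equiv u\cdot v=\tfrac12(Q^2+\bq^2),\qquad \bq=\bk_1+\bk_2,\qquad
k_{r\perp}^2=-\bk_r^2 .
\]

We need the part of $T^{\mu\nu}$ that is bilinear in the sources. It is a colour
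singlet, so the calculation is abelian. Dropping the gluon propagators and a common
constant, the field strengths are $F_1=k_{1\perp}\wedge u$ and
$F_2=k_{2\perp}\wedge v$. Their cross term in the gluon stress tensor is
\begin{equation}
t_F^{\mu\nu}=-w\big(k_{1\perp}^\mu k_{2\perp}^\nu+k_{2\perp}^\mu k_{1\perp}^\nu
-g_\perp^{\mu\nu}\,k_{1\perp}\!\cdot k_{2\perp}\big).
\end{equation}
This is not conserved:
$q_\mu t_F^{\mu\nu}=-w(k_{1\perp}^2k_{2\perp}^\nu+k_{2\perp}^2k_{1\perp}^\nu)$.

Source 1 feels a Lorentz force along $k_{2\perp}$. The change in its momentum
contributes a multiple of $u^\mu k_{2\perp}^\nu+k_{2\perp}^\mu u^\nu$, and its
displacement a multiple of $u^\mu u^\nu$. The same holds for source 2. Conservation
fixes all four coefficients:
\begin{align}
t^{\mu\nu}=t_F^{\mu\nu}
&+k_{1\perp}^2\Big(u^\mu k_{2\perp}^\nu+k_{2\perp}^\mu u^\nu
-\frac{q\cdot k_{2\perp}}{w}u^\mu u^\nu\Big)\nonumber\\
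&+k_{2\perp}^2\Big(v^\mu k_{1\perp}^\nu+k_{1\perp}^\mu v^\nu
-\frac{q\cdot k_{1\perp}}{w}v^\mu v^\nu\Big).\label{vertex}
\end{align}
This tensor is traceless. In its square only $t_F^2$ and the product of the two
source terms survive. With $c=\bk_1\cdot\bk_2$,
\[
t^{\mu\nu}t_{\mu\nu}=2\bk_1^2\bk_2^2\big[w^2-2wc+(\bk_1^2+c)(\bk_2^2+c)\big].
\]
The eikonal polarization vectors contribute $1/(\bk_1^2\bk_2^2)$. The flux and the
mass shell delta function contribute $1/w^2$. The off-shell cross section is
therefore $\sigma_0V\delta(1-2w/x_1x_2S)$, where $x_{1,2}$ are now the momentum
fractions of the two gluons and
\begin{equation}\label{V}
V=1+4\,\frac{(\bk_1\times\bk_2)^2-Q^2\,\bk_1\cdot\bk_2}{(Q^2+\bq^2)^2}.
\end{equation}
The normalization is fixed by the on-shell limit. For $|\bk_1|\gg|\bq|,Q$ the
function $V$ grows like $\bk_1^2$. This is the soft pole, and it is the reason why
(\ref{h}) cannot be applied to $\sigma_G$ itself.

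\medskip\noindent{\it The impact factor.}
For the leading poles of $D$ we need $W=\partial^2V$. Derivatives acting on
$x_{1,2}$ give extra powers of $N_{1,2}$ and do not contribute. Put
$\gamma=\gamma_1+\gamma_2$. By dimensional analysis
$h[\partial^2V]=\gamma^2h[V-1]$. We evaluate this for small negative $\gamma_r$,
where $h[V-1]$ converges, and continue analytically.

Combine the denominators with a Feynman parameter $x$ and shift
$\bk_1=(1-x)\bq+\mathbf{l}$. In the numerator
$\bk_1\cdot\bk_2\to x(1-x)\bq^2-\mathbf{l}^2$ and
$(\bk_1\times\bk_2)^2\to\mathbf{l}^2\bq^2/2$. At fixed $\bq$ this gives
\begin{gather}
\int\frac{d^2\bk_1}{\pi}(\bk_1^2)^{\gamma_1-1}(\bk_2^2)^{\gamma_2-1}
\big\{\bk_1\cdot\bk_2,\ (\bk_1\times\bk_2)^2\big\}
={\cal G}\,(\bq^2)^\gamma\Big\{\frac1\gamma,\ \frac{-\bq^2}{2\gamma(1+\gamma)}\Big\},\\
{\cal G}=\frac{\Gamma(1-\gamma)\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)}
{\Gamma(1+\gamma)\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}.\nonumber
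\end{gather}
The remaining integrals have the form
$\int_0^\infty dy\,y^p/(1+y)^2=\Gamma(1+p)\Gamma(1-p)$ with $p=\gamma$ and
$p=1+\gamma$. The leading poles of $D$ are thus, to all orders,
\begin{align}
D_{ij}\big|_{\rm lead}&=\frac{C_iC_j}{C_A^2}\,R(\gamma_1)R(\gamma_2)\;
2\gamma_1\gamma_2(1-2\gamma)\,
\frac{\Gamma^2(1-\gamma)\Gamma(1+\gamma_1)\Gamma(1+\gamma_2)}
{\Gamma(1-\gamma_1)\Gamma(1-\gamma_2)}\nonumber\\
&=\frac{C_iC_j}{C_A^2}\big[2\gamma_1\gamma_2-4\gamma_1\gamma_2\gamma
+{\cal O}(\lambda^4)\big].\label{DLL}
\end{align}

\medskip\noindent{\it The subleading pole at order $a^2$.}
The soft term (\ref{soft}) first appears at order $a^2$, where the hard process is
two-jet production. Weinberg's formula \cite{Wein} for massless partons gives
\begin{equation}
b=\frac{\hat s\ln\hat s+\hat t\ln|\hat t|+\hat u\ln|\hat u|}{4\pi^2\Lambda^2}
\ \longrightarrow\ \frac{p_T^2}{4\pi^2\Lambda^2}\Big(\ln\frac{\hat s}{p_T^2}+1\Big)
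\qquad(p_T^2\ll\hat s).
\end{equation}
In the same limit the two-jet cross section is
$d\hat\sigma_{ij}=4\pi^3a^2C_iC_j\,dp_T^2/[(N_c^2-1)p_T^4]$. Up to powers of
$p_T^2/\hat s$, therefore,
\begin{equation}\label{bjet}
b\,d\hat\sigma_{ij}=2\sigma_0a^2C_iC_j\Big(\ln\frac{\hat s}{p_T^2}+1\Big)
\frac{dp_T^2}{p_T^2}.
\end{equation}

Let $a^2K_{ij}$ be the double moment of this weighted cross section per unit
$\ln p_T^2$ at $p_T=Q$. The density $db/dY$ is flat between the two jets and
approaches its limits exponentially on each side of a jet. So $K$ has only simple
poles in $N_1$ and in $N_2$. The two edges are mirror images, which makes the
coefficients of $1/N_1$ and $1/N_2$ equal. For $N_1=N_2$, eq.~(\ref{bjet}) gives
$2C_iC_j(1/N^2+1/N)$. These facts determine
\begin{equation}\label{K}
K_{ij}=2C_iC_j\,\frac{1+\Nb}{N_1N_2}+{\cal O}(\lambda^0).
\end{equation}

The weighted two-jet cross section for $p_T>Q$ has the coefficient function
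$a^2K/\Nb$. By (\ref{soft}), subtracting it from $-\partial\sigma_G$ leaves a
single-scale quantity. Through order $a^2$ we may thus write
\begin{equation}\label{E}
E=-\nabla\Delta-a^2K/\Nb,\qquad D=-\nabla E+a^2K,
\end{equation}
and (i) applies to $E$. The only Born entry is $E^{(0)}_{gg}=\Nb$.

At order $a$, a pole at $N_1=0$ comes from one off-shell and one on-shell gluon,
for which $V=1$. After the collinear subtraction its contribution to
$\Delta^{(1)}_{ig}$ is, with $y=\bq^2/Q^2$,
\[
\frac{C_i}{N_1}\int_0^\infty\frac{dy}{y}\big[(1+y)^{-\Nb}-\theta(1-y)\big]
=\frac{C_i}{N_1}\Big[\frac1\Nb+{\cal O}(\Nb)\Big].
\]
In $E^{(1)}$ the first term cancels against the pole of $\hg$, leaving
${\cal O}(\lambda)$. The same happens at $N_2=0$. Hence $E^{(1)}$ is a constant up
to ${\cal O}(\lambda)$, and we can evaluate it at $N_1=N_2$. Equations (\ref{gam})
and (\ref{NLO}) give
\begin{equation}\label{E1}
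E^{(1)}_{gg}=\frac{n_f}{3},\qquad E^{(1)}_{qg}=0,\qquad
E^{(1)}_{q\bar q}=\frac23C_F^2 .
\end{equation}

At order $a^2$ only the leading pole of $E$ is needed. Define
\[
F(\bk_1^2/Q^2)=\int\frac{d^2\bk_2}{\pi\bk_2^2}\,(V-1),\qquad F(0)=0 .
\]
For $\bk_1^2\gg Q^2$, split the integral at $\bq^2=q_0^2$ with
$Q^2\ll q_0^2\ll\bk_1^2$. In the upper part use the azimuthal average
$\langle\sin^2\phi/(\bq-\bk_1)^2\rangle=1/[2\max(\bq^2,\bk_1^2)]$. Then
\begin{equation}\label{F}
F\to\int_0^{q_0^2}d\bq^2\,\frac{2\bq^2+4Q^2}{(Q^2+\bq^2)^2}
+\int_{q_0^2}^\infty\frac{2\bk_1^2\,d\bq^2}{\bq^2\max(\bq^2,\bk_1^2)}
=2\ln\frac{\bk_1^2}{Q^2}+4 .
\end{equation}
With $l=\ln(\bk_1^2/Q^2)$ we have $-\partial F=dF/dl$, and the subtraction in
(\ref{E}) is $2\theta(l)$. The integral in (\ref{h}) becomes
$\int dl\,[dF/dl-2\theta(l)]=4$, so that
\begin{equation}\label{E2}
E^{(2)}_{ij}=\frac{4C_iC_j}{N_1N_2}+{\cal O}(\lambda^{-1}).
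\end{equation}

\medskip\noindent{\it The resummed coefficient function.}
Keep only the terms displayed in (\ref{K}), (\ref{E1}) and (\ref{E2}), together
with $E^{(0)}$, and form $-\nabla E+a^2K$. By construction this equals $D$ through
$\lambda^3$ at orders $a^0$, $a^1$ and $a^2$. At order $a^3$ its leading pole comes
from $\hg$ acting on (\ref{E2}) and is
$-4\gamma_1\gamma_2\gamma\,C_iC_j/C_A^2$. This is exactly the cubic term of
(\ref{DLL}). Hence $D=-\nabla E+a^2K+{\cal O}(\lambda^4)$ to all orders in $a$, and
\[
\Delta=(-\nabla)^{-1}E+(-\nabla)^{-2}a^2K+{\cal O}(\lambda^2).
\]

The inverse of $\nabla$ is unique as a series in $a$. Let $U(N,l)$ evolve the parton
moments from $Q^2$ to $Q^2e^l$, and let $a_l$ be the coupling at the latter scale.
Integration by parts shows that, for $k=1,2$,
\[
(-\nabla)^{-k}X=\int_0^\infty dl\,l^{k-1}e^{-\Nb l}\,U(N_1,l)^TX(a_l)\,U(N_2,l).
\]
Define $G_i=U_{gi}$ and $P_i=\sum_mC_mU_{mi}$. Our main result is
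\begin{align}
\Delta_{ij}(N_1,N_2)=\int_0^\infty dl\,e^{-\Nb l}\Big\{
&\Big(\Nb+\frac{n_fa}{3}\Big)G_i(N_1,l)\,G_j(N_2,l)\nonumber\\
&+\frac{a_l^2}{N_1N_2}\big[4+2(1+\Nb)\,l\big]P_i(N_1,l)\,P_j(N_2,l)\Big\}
+{\cal O}(\lambda^2).\label{main}
\end{align}
The $q\bar q$ entry of (\ref{E1}) adds only $2C_F^2a/(3\Nb)$ to the NLO $q\bar q$
channel. Inserted in (\ref{ZZ}), eq.~(\ref{main}) gives the two highest logarithms
of the mass and rapidity distributions of the $Z$ pair at every order.

To make it explicit, introduce
\begin{equation}
\nu=\frac{n_f}{3C_A},\quad \epsilon=\frac{C_F}{C_A}\nu,\quad
\beta=\frac{11}{12}-\frac\nu2,\quad
\delta=\epsilon-\frac{11}{12}-\frac\nu2,\quad \kappa=\delta+\frac34,
\end{equation}
and put $\omega=C_Aal/N$. To relative order $N$ we have
$a_l=a(1-\beta N\omega)$, and the evolution equations with the kernel (\ref{gam})
are solved by
\begin{align}
G_g&=U_+-\epsilon N(e^\omega-1),&
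G_q&=\frac{C_F}{C_A}\big[1-(\kappa+\epsilon)N\big](U_+-U_-),\nonumber\\
P_g&=C_AU_+,&
P_q&=C_F\big[U_+-\kappa N(e^\omega-1)\big],\label{GP}
\end{align}
where $U_+=e^\omega[1+N(\delta\omega-\beta\omega^2/2)]$ and
$U_-=1-\epsilon N\omega$.

\medskip\noindent{\it Invariant mass distribution.}
Set $N_1=N_2=N$ and let $[f]_k$ denote the $k$-th derivative of $f$ at $\omega=0$.
Since $\int_0^\infty dl\,e^{-Nl}\omega^k/k!=(C_Aa)^k/N^{2k+1}$, eq.~(\ref{main})
gives, for $n\ge2$,
\begin{align}
\Delta^{(n)}_{ij}=\frac{C_A^n}{N^{2n}}\Big\{&[G_iG_j]_n+\nu N[G_iG_j]_{n-1}\nonumber\\
&+\frac{2}{C_A^2}\big[\omega(1+N-2\beta N\omega)P_iP_j\big]_{n-1}
+\frac{4N}{C_A^2}[P_iP_j]_{n-2}\Big\}.
\end{align}
Now insert (\ref{GP}) and use
$[\omega^ke^{m\omega}]_n=n(n-1)\cdots(n-k+1)\,m^{n-k}$. The result is
\begin{equation}\label{alln}
\eta^{(n)}_{ij}(z)=C_iC_jC_A^{n-2}\Big[A_{ij}\frac{L^{2n-1}}{(2n-1)!}
+B_{ij}\frac{L^{2n-2}}{(2n-2)!}\Big]+{\cal O}(L^{2n-3}),
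\end{equation}
with
\begin{align}
A_{gg}&=2^{n-1}(n+1),\qquad A_{qg}=A_{gg}-1,\qquad A_{qq}=A_{gg}-2,\nonumber\\
B_{gg}&=2^{n-1}\Big[n+1+\nu-4\epsilon+(n^2-n+2)\delta
-\tfrac14(n-1)^2(n+2)\beta\Big]+2\epsilon,\nonumber\\
B_{qg}&=B_{gg}+(n+1)\epsilon-\nu-n\delta+\tfrac12n(n-1)\beta
-\kappa\big[2^{n-1}(n+1)-2n+1\big],\nonumber\\
B_{qq}&=2B_{qg}-B_{gg}+2\kappa .\label{AB}
\end{align}
The label $qq$ stands for any pair of quarks or antiquarks. At NNLO these formulas
give
\begin{align}
\eta^{(2)}_{gg}&=C_A^2L^3-\Big(\frac{19}{12}C_A^2+\frac16n_fC_A
-\frac13n_fC_F\Big)L^2+{\cal O}(L),\nonumber\\
\eta^{(2)}_{qg}&=C_AC_F\Big(\frac56L^3+\frac1{24}L^2\Big)+{\cal O}(L),\qquad
\eta^{(2)}_{qq}=C_F^2\Big(\frac23L^3+\frac32L^2\Big)+{\cal O}(L).\label{n2}
\end{align}
At N$^3$LO we find
\begin{align}
\eta^{(3)}_{gg}&=\frac2{15}C_A^3L^5-\Big(\frac{95}{72}C_A^3+\frac1{36}n_fC_A^2
-\frac14n_fC_AC_F\Big)L^4+{\cal O}(L^3),\nonumber\\
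\eta^{(3)}_{qg}&=\frac18C_A^2C_FL^5-\Big(\frac{73}{72}C_A^2C_F
-\frac5{144}n_fC_AC_F-\frac19n_fC_F^2\Big)L^4+{\cal O}(L^3),\nonumber\\
\eta^{(3)}_{qq}&=\frac7{60}C_AC_F^2L^5-\Big(\frac{13}{18}C_AC_F^2
-\frac1{12}n_fC_F^2\Big)L^4+{\cal O}(L^3).\label{n3}
\end{align}

For a pointlike scalar the leading coefficient is $A_{gg}=2^n$ \cite{Haut}, so the
graviton exceeds it by the factor $(n+1)/2$. The two agree at NLO and differ by a
factor of two at N$^3$LO. With $\xi=\sqrt{2C_Aa}\,L$, the leading gluon tower sums to
$\frac14\sqrt{2C_Aa}\,(3\sinh\xi+\xi\cosh\xi)$.

\medskip\noindent{\it Rapidity distribution.}
Both towers follow from (\ref{main}) and (\ref{GP}) with $N_1\ne N_2$. As an
example, the leading gluon term is
\[
\Delta^{(n)}_{gg}=(2C_A)^n\Big[\frac1{(N_1N_2)^n}
+\frac{n-1}{2\Nb^2(N_1N_2)^{n-1}}\Big].
\]
With $L_r=\ln(1/z_r)$ and $n\ge2$, its inverse is
\begin{equation}
\eta^{(n)}_{gg}(z_1,z_2)=(2C_A)^n\bigg[\frac{(L_1L_2)^{n-1}}{[(n-1)!]^2}
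+\frac{2(n-1)}{[(n-2)!]^2}\int_0^{\min(L_1,L_2)}\!d\rho\,\rho\,
\big[(L_1-\rho)(L_2-\rho)\big]^{n-2}\bigg].
\end{equation}
The first term is the one a pointlike scalar would give. The second comes from soft
gravitons.

\medskip\noindent{\it Checks.}
The coefficient 2 of the soft logarithm was obtained in two independent ways: from
the vertex (\ref{vertex}) in (\ref{DLL}) and (\ref{F}), and from Weinberg's formula
with the two-jet cross section in (\ref{bjet}). The constant 4 in (\ref{F}), found
by splitting the integral, agrees with the expansion
$h[V-1]=\gamma_1\gamma_2(2/\gamma^2-4/\gamma+\dots)$ of the closed form.

The treatment of the second tower can be tested on Higgs production in the heavy
top limit, which has the same NLO poles (\ref{NLO}). There $K=0$, and $E^{(2)}$ has
no double pole because the off-shell vertex does not depend on $Q$. The Born factor
$a^2$ adds $-2\beta_0a$ to $\nabla$. Equation (\ref{E}) then reads
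\[
N\Delta^{(2)}_{gg}=\big(2\hg^{(1)}_{gg}-3\beta_0\big)\Delta^{(1)}_{gg}
+\tfrac23n_f\Delta^{(1)}_{qg}+{\cal O}(1/N).
\]
For $N_c=3$ this gives
$\eta^{(2)}_{gg}=6L^3+(-\frac{231}4+\frac{17}{18}n_f)L^2+{\cal O}(L)$. It agrees with
the limit of the exact NNLO Higgs result quoted in eq.~(46) of \cite{MBDFV}.

The terms (\ref{n2}) must be contained in the exact spin-2 result of \cite{NNLO}.
We have not carried out that comparison and do not claim these terms as new. The new
terms in the mass distribution are those with $n\ge3$.

\section{Conclusions}

We have obtained the two highest high energy logarithms in the QCD corrections to
graviton mediated $Z$ pair production in the RS model. The result, eq.~(\ref{main}),
holds to all orders, in every parton channel, and for both the invariant mass and
the rapidity distribution. It extends the NLO calculation of \cite{ARTT} and the NNLO
coefficient functions of \cite{NNLO} by the N$^3$LO terms (\ref{n3}) and their
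analogues (\ref{alln}) at all higher orders. Soft graviton emission from jets is
invisible at NLO, but from NNLO on it changes even the leading logarithm. We have
also given the conserved off-shell vertex (\ref{vertex}) and, in (\ref{DLL}), all
the leading poles of the second mass derivative. The coefficient functions apply
equally to other colourless final states of a universally coupled graviton.

This is not a complete N$^3$LO calculation. It concerns the squared graviton
amplitude without cuts on the individual $Z$ bosons, and it leaves the interference
with the standard model at NLO. It also does not by itself give a new $K$ factor.
At $Q=1.5$~TeV and $\sqrt S=14$~TeV one has $L<4.5$, and the cross section is
dominated by $z$ near one. The logarithms found here fix the behaviour of the
unknown higher order coefficient functions at the end of phase space opposite to the
threshold terms of \cite{DKS}. Any full N$^3$LO calculation must reproduce them.

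\end{document}
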